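\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\CC}{\mathcal C}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\St}{St}

\title{The first non-trivial rational cohomology of the moduli space of smooth quartic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

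\begin{document}
\maketitle

\begin{abstract}
We study smooth quartic hypersurfaces in $\C P^n$.
For $n=2$ their moduli space has a single rational cohomology class of positive degree, found by Looijenga.
We show that this class has an analogue in every dimension: for all $n\ge2$, the cohomology in degree $6n-6$ contains the Hodge structure $\Q(-3n)$.
In particular, the moduli spaces of smooth quartic surfaces and quartic threefolds are not rationally acyclic.
For large $n$ we prove that there is no other class of positive degree up to $8n-C$, where $C$ is a constant.
This gives the exact stable range, and the first unstable group, for quartics of large dimension.
\end{abstract}

\section{Introduction}

The rational cohomology of the moduli space of smooth hypersurfaces of degree $d\ge3$ in $\C P^n$, $n\ge2$, has been computed only for a few small $n$ and $d$.
It is that of a point for plane cubics and cubic surfaces \cite{Vas}, for plane quintics \cite{Gor}, and, by a result of Gorinov reported in \cite{PS}, for cubic threefolds.
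Plane quartics are the exception: their moduli space has a class of degree $6$ and weight $12$ \cite{Loo}.
In Vassiliev's computation \cite{Vas} it comes from the six double points of a union of four lines.
It disappears when nodes, or nodes and cusps, are allowed \cite{BGK,DG}.

In this paper we show that the same six points produce a class for quartics of every dimension.
We then show that in large dimension this is the first class of positive degree.

Let $\Pi=\C[x_0,\dots,x_n]_4$, and let $\UU_n\subset\Pi$ be the set of equations of smooth quartics.
The group $G=\GL_{n+1}(\C)$ acts on $\UU_n$ with finite stabilisers, and the moduli space is
\[
\MM_n=\UU_n/G .
\]
All cohomology has rational coefficients, and $W_\bullet$ denotes the weight filtration.
Recall that $H^*(G)=\Lambda(\eta_1,\dots,\eta_{n+1})$, where $\eta_j$ has degree $2j-1$ and weight $2j$.
By the theorem of Peters and Steenbrink \cite{PS}, there is an isomorphism of graded mixed Hodge structures
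\begin{equation}\label{eq:PS}
H^*(\UU_n)\cong H^*(G)\otimes H^*(\MM_n).
\end{equation}
Our first result holds in all dimensions.

\begin{alphatheorem}[Theorem \ref{thm:class}]\label{thm:A}
Let $n\ge2$ and $i>0$. Then
\[
W_{i+6}H^i(\MM_n)\cong
\begin{cases}
\Q(-3n)&\text{if } i=6n-6,\\
0&\text{otherwise.}
\end{cases}
\]
\end{alphatheorem}

For $n=2$ this is Looijenga's class.
For quartic surfaces we obtain $\Q(-9)\subset H^{12}(\MM_3)$, and for quartic threefolds $\Q(-12)\subset H^{18}(\MM_4)$.
Our second result removes the restriction on the weights.

\begin{alphatheorem}[Theorem \ref{thm:range}]\label{thm:B}
There are constants $C$ and $n_0$ such that, for $n\ge n_0$, the cohomology of $\MM_n$ in degrees $i\le 8n-C$ is as follows.
\[
\begin{array}{c|cccc}
i&0&0<i<6n-6&6n-6&6n-6<i\le 8n-C\\ \hline
H^i(\MM_n)&\Q(0)&0&\Q(-3n)&0
\end{array}
\]
\end{alphatheorem}

Thus, for large $n$, the first degree in which $H^*(\UU_n)$ differs from $H^*(G)$ is exactly $6n-6$.
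We have not computed $C$ or $n_0$, and our estimates would give very large values.
For small $n\ge3$ we do not exclude classes of degree below $6n-6$, although Theorem \ref{thm:A} constrains their weights.

\subsection*{Related work}

Tommasi proved that the moduli space of smooth hypersurfaces of degree $d$ has no cohomology in degrees $0<i<(d+1)/2$ \cite{Tom}.
For quartics this covers $i=1,2$.
Aumonier \cite{Aum} and Das and Howe \cite{DH} proved stability theorems for other ambient varieties.

The closest earlier work is that of Banerjee \cite{Ban}, who works in the Grothendieck ring of varieties.
For fixed $d\ge3$ he shows that the normalised class of the space of smooth equations converges as $n\to\infty$, with an error of codimension at least $\sqrt n/3$.
He notes that the method also gives cohomological vanishing in a range that grows with $n$.
For $d\gg n$ he expresses the leading error term through plane cubics, and he raises the problem of finding the first unstable cohomology class.
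Theorem \ref{thm:B} solves this problem for quartics of large dimension.

The configurations that matter to us are those at which the conditions of being singular are linearly dependent.
They are known as Terracini sets.
The smallest ones, and the role of lines, conics and twisted cubics, are studied in \cite{BB,GSTT}.
Our main input on them is the regularity bound of Nagel and Trok \cite{NT}.

\subsection*{Strategy of the proofs}

Following Vassiliev, we compute $H^*(\UU_n)$ from the spaces of quartics with $k$ marked singular points.
In Section \ref{sec:ss} we replace the quartic by a linear relation among the conditions imposed by the points.
This is a cohomological form of the Fourier transform.
Its advantage is that a relation among few points lies in a small subspace, so that the same analysis applies to every $n$.

In Section \ref{sec:small} we show that, among small relations, only those on six coplanar points contribute.
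A weight argument, which needs only $k\le7$, then gives Theorem \ref{thm:A} in Section \ref{sec:class}.

For Theorem \ref{thm:B} we must allow $k$ to be several times larger than $n$.
In Section \ref{sec:large} we show that relations among many points occur only in high codimension, by differentiating such a relation twice.
We also have to control quartics with non-isolated singularities, which we do by truncating the resolution.

\section{A spectral sequence for $H^*(\UU_n)$}\label{sec:ss}

Write $N=n+1$, $V=\C^N$, $P=\PP(V)$ and $D=\dim\Pi$.
We use one letter for a point of $P$ and a vector representing it.
A \emph{configuration} is an ordered tuple of distinct points, and $\Conf_k(S)$ is the space of configurations of $k$ points of $S$.

If $S_k$ acts on a variety $X$, we write $A^*(X)$ for the sign-isotypic part of $H^*_c(X)$.
We call $X$ \emph{sign-acyclic} if $A^*(X)=0$.
The standard properties of these groups are collected in Appendix \ref{app:alt} and used throughout.

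\subsection{Relations among singular points}

Identify $\Pi^\vee$ with $\Sym^4V$.
Up to a constant factor, $p^3v$ is the functional $F\mapsto\partial_vF(p)$.
So $F$ is singular at $p$ if and only if it is annihilated by $p^3V$.

\begin{definition}
A \emph{relation} on a configuration $Z$ is a family $\sigma=(p^3v_p)_{p\in Z}$, with $v_p\in V$, whose sum is zero.
Its \emph{support} is the set of $p$ with $v_p\ne0$.
We write $\Rel(Z)$ for the space of relations and $\delta(Z)$ for its dimension.
\end{definition}

The quartics singular on $Z$ form a subspace of codimension $N|Z|-\delta(Z)$.
We shall often test a relation against a quartic $F$ that is singular at every point of the support other than $p$.
This gives $\partial_{v_p}F(p)=0$.
If $F(p)\ne0$, Euler's formula then shows that $v_p$ is not a non-zero multiple of $p$.

Let $s(Z)$ be the dimension of the span of $Z$ in $V$, let $h(Z)$ be the dimension of the span of the cubes $p^3$, and set
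\[
\lambda(Z)=h(Z)-s(Z).
\]

\begin{theorem}[Nagel--Trok \cite{NT}]\label{thm:NT}
Suppose that $m|Z\cap L|-1\le d\dim L$ for every projective subspace $L$ of positive dimension.
Then the points of $Z$, taken with multiplicity $m$, impose independent conditions on forms of degree $d$.
\end{theorem}

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item Each point of the support of a relation lies in the span of the other points of the support.
\item The support of a non-zero relation has at least $2e+1$ points in some projective subspace of dimension $e\ge1$.
\item If $Z'\subset Z$, then $\lambda(Z')\le\lambda(Z)$.
\item Suppose that $\lambda(Z)\le3$. Then at most one line contains four or more points of $Z$, and $|Z|-h(Z)=\max(j-4,0)$, where $j$ is the largest number of collinear points of $Z$.
\item Let $W$ be the span of $Z$, and let $\delta_W(Z)$ be the dimension of the space of relations with all $v_p\in W$. Then
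\[
\delta(Z)=\delta_W(Z)+(|Z|-h(Z))(N-s(Z)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If a linear form $\ell$ vanishes on the rest of the support but not at $p$, the quartics $\ell^3m$, $m\in V^\vee$, give $v_p=0$.

(2) This is Theorem \ref{thm:NT} with $m=2$ and $d=4$.

(3) If adding a point increases $s$, then it increases $h$.

(4) Two lines with four points each give $(h,s)=(8,4)$ or $(7,3)$, so that $\lambda=4$.
Next, let $Z'\subset Z$ be a minimal subset with dependent cubes.
By Theorem \ref{thm:NT}, it has at least $3e+2$ points in a subspace $L$ of dimension $e\ge1$.
Then $\lambda(Z'\cap L)\ge2e$, so $e=1$.
Thus the cubes are independent when no five points are collinear.
The cubes of four points of a line span those of all its points, and the formula follows.

(5) If $V=W\oplus W'$, then $\Sym^3W\cdot V=\Sym^4W\oplus(\Sym^3W\otimes W')$.
\end{proof}

\subsection{The spectral sequence}

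Consider the $S_k$-varieties
\[
X_k=\{(Z,F)\in\Conf_k(P)\times\Pi\mid Z\subset\Sing F\},\qquad
Y_k=\{(Z,\sigma)\mid Z\in\Conf_k(P),\ \sigma\in\Rel(Z)\}.
\]
They are the kernels of a map between vector bundles of ranks $D$ and $Nk$ on $\Conf_k(P)$ and of its transpose.
By Lemma \ref{lem:dual}, we may define
\begin{equation}\label{eq:E}
E_k^i=A^{2D-k-i}(X_k)^\vee(-D)\cong A^{2Nk-k-i}(Y_k)^\vee(-Nk).
\end{equation}

\begin{proposition}\label{prop:ss}
There is a spectral sequence of mixed Hodge structures converging to $H^i(\UU_n)$ whose first page in total degree $i$ is $\bigoplus_{k\ge0}E_k^i$.
The weights of $E_k^i$ are at least $i+k$.
\end{proposition}

\begin{proof}
The map $X_1\to\Pi$ is proper, and its image is the complement of $\UU_n$.
Let $\widetilde X_k$ be its $k$-fold fibre power, with $\widetilde X_0=\Pi$.
Proper descent \cite[Sections 5.3 and 8]{Del} gives a spectral sequence of mixed Hodge structures $H^m_c(\widetilde X_k)\Rightarrow H^{m+k}_c(\UU_n)$.

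The terms are functorial for all maps of finite index sets.
By the natural equivalence between ordered and oriented chains of a simplex, the first page may therefore be replaced by its alternating part without changing the second page.
Finally, $A^*(\widetilde X_k)=A^*(X_k)$, and we apply Poincar\'e duality.
The last assertion holds because $H^m_c$ has weights at most $m$.
\end{proof}

For an invariant locally closed subset $S\subset Y_k$, define $E^i(S)$ by the right-hand side of \eqref{eq:E} with $S$ in place of $Y_k$.
We write $H\preceq H'$ if, in every degree, each weight-graded piece of $H$ has dimension at most that of the corresponding piece of $H'$.

For $(Z,\sigma)\in Y_k$, let $W\subset V$ be the span of the support of $\sigma$, and put $Z_W=Z\cap\PP(W)$.
Stratify $Y_k$ first by $s=\dim W$ and then by $t=|Z_W|$.
Let $R_{s,t}$ be the corresponding stratum of $Y_t$:
\[
R_{s,t}=\{(Z,\sigma)\in Y_t\mid Z\text{ and the support of }\sigma\text{ span the same $s$-dimensional space}\}.
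\]
For an invariant locally closed subset $R\subset R_{s,t}$, let $R[k]$ be the set of $(Z,\sigma)\in Y_k$ with $(Z_W,\sigma)\in R$.
The strata of $Y_k$ are the sets $R_{s,t}[k]$.

\begin{lemma}\label{lem:strata}
We have $E^*(R_{0,0}[k])=\Lambda^k(\eta_1,\dots,\eta_N)$, and for $R\subset R_{s,t}$ we have
\[
E^*(R[k])\preceq E^*(R)\otimes\Lambda^{k-t}(\eta_1,\dots,\eta_{N-s}).
\]
\end{lemma}

\begin{proof}
The space $R[k]$ is induced from an $S_t\times S_{k-t}$-space, which is a bundle over $R$ with fibre $\Conf_{k-t}(P\setminus\PP(W))$.
This bundle is pulled back from the simply connected space $\Gr(s,V)$.
The group $H^{2a}_c(P\setminus\PP(W))$ is $\Q(-a)$ for $s\le a\le n$, and the other groups vanish.
In the grading \eqref{eq:E}, its generator corresponds to $\eta_{N-a}$.
Now apply the Leray spectral sequence.
\end{proof}

\section{Relations on configurations with $\lambda\le3$}\label{sec:small}

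Let $\alpha$ denote a copy of $\Q(-3n)$ placed in degree $6n-6$.
The main result of this section is the following.

\begin{proposition}\label{prop:small}
Let $s>0$.
\begin{enumerate}
\item For each $j\ge5$, the part of $R_{s,t}$ where $\lambda(Z)\le3$ and some line contains exactly $j$ points of $Z$ is sign-acyclic.
\item Let $R^\circ_{s,t}$ be the part of $R_{s,t}$ where no five points are collinear, and suppose that $t-s\le3$ or $(s,t)=(3,7)$.
Then $R^\circ_{s,t}$ is sign-acyclic unless $(s,t)=(3,6)$, and
\[
E^*(R^\circ_{3,6})\cong\alpha\otimes\Lambda(\eta_{N-2},\eta_{N-1},\eta_N).
\]
\end{enumerate}
\end{proposition}

By Lemma \ref{lem:basic}(4), the two parts together cover all pairs with $\lambda(Z)\le3$, and all pairs with $t\le7$.
In part (2) the cubes are independent, by Lemma \ref{lem:basic}(4) or Theorem \ref{thm:NT}.
So there all the vectors $v_p$ lie in $W$, by Lemma \ref{lem:basic}(5).

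\subsection{Collinear points}

We first prove part (1).
The line $L$ is unique, and we may fix the indices of the $j$ points on it.
Consider the map that forgets these points and their terms in $\sigma$, but remembers $L$.
It suffices to show that its fibres are sign-acyclic for $S_j$.
Note that $s(Z)$ and $\lambda(Z)$ do not depend on the positions of the $j$ points.

Let $\rho$ be the sum of the remembered terms.
The choices of $j$ points of $L$ and of terms at them with sum $-\rho$ form an affine bundle over $\Conf_j(L)$, which is sign-acyclic.
A non-empty fibre is the open subset of this bundle where the support spans $W$.
It contains every choice with at least two non-zero terms on $L$.

Since $a^3V\cap b^3V=0$ for $a\ne b$, all choices with at most one non-zero term have the same support.
So the fibre contains all of them or none.
If they exist, they form a copy of $\Conf_j(L)$ when $\rho=0$, and $j$ copies of $\Conf_{j-1}(L\setminus a)$ when $0\ne\rho\in a^3V$.
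Both spaces are sign-acyclic, and part (1) follows.

We turn to part (2).
The space $R_{1,t}$ is empty.
For $s=2$ we have $t=3$ or $4$, and $\delta(Z)=2t-5$.
Over each line $L$ we obtain the complement of the zero section in a vector bundle over $\Conf_t(L)$, which is sign-acyclic.

From now on $s\ge3$.
We divide $R^\circ_{s,t}$ into \emph{pieces} by prescribing the rank of every subset of the points.

\subsection{Configurations that nearly lie in a hyperplane}

\begin{lemma}\label{lem:series}
If a hyperplane of $W$ contains all but at most two points of $Z$, then the corresponding piece is sign-acyclic.
\end{lemma}

\begin{proof}
Suppose that the piece is non-empty.
By Lemma \ref{lem:basic}(1), exactly two points $p,q$ lie outside the hyperplane $W'$, and the other points span $W'$.
We show that the transposition of their indices is isotopic to the identity of the piece.
It then acts trivially on $H^*_c$, which proves the lemma.

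Scale the vectors so that $p-q\in W'$, and fix a Hermitian metric on $V$.
For $|z|=1$, let $g_z$ multiply $p+q$ by $z$ and act trivially on $W'\oplus W^\perp$.
The formula $(Z,\sigma)\mapsto(g_zZ,g_z\sigma)$ defines a circle action on the piece.
The map $g_{-1}$ exchanges the points $p,q$ and fixes the others, so it induces a linear involution $\iota$ of $\Rel(Z)$.
The transposition is the composite of the action of $-1$ with $(Z,\sigma)\mapsto(Z,\iota\sigma)$.

The support of any relation contains both or neither of $p,q$.
For each subset $Z'\subset Z$ with this property, $\iota$ preserves $\Rel(Z')$.
Rotating the $(-1)$-eigenspace of $\iota$ therefore preserves supports, and defines a second circle action on the piece.
It joins $\iota$ to the identity.
\end{proof}

\subsection{Plane configurations}

Let $s=3$.
For $t\le5$, Lemma \ref{lem:series} leaves only five points on a smooth conic.
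Up to a scalar, the only plane quartic singular at them is the square of the conic, so $\delta(Z)=1$.
Over each conic we obtain a $\C^\times$-bundle over $\Conf_5(\PP^1)$, which is sign-acyclic.

Now let $t=6$ or $7$.
Let $X$ and $Y$ be the bundles over $\Gr(3,V)$ whose fibres over $W$ are the spaces $X_t$ and $Y_t$ formed with $W$ in place of $V$.
Then $R^\circ_{3,t}$ is open in $Y$.
Its complement consists of the pairs with $\sigma=0$, those whose support spans a line, and those whose support spans the plane and which have five collinear points.
The first set is sign-acyclic because $\Conf_t(\PP^2)$ is.
The other two are sign-acyclic by Lemma \ref{lem:strata} and the cases already proved, applied in each fibre.
So Lemma \ref{lem:dual} gives
\[
A^m(R^\circ_{3,t})\cong A^m(Y)\cong A^{m+30-6t}(X)(15-3t).
\]

The fibre of $X$ over a plane quartic $f$ is $\Conf_t(\Sing f)$.
If $f$ is zero or non-reduced, then $\Sing f$ is the plane, a reduced conic, a line, or a line and a point.
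Its cohomology is even and has total dimension at most three, so the fibre is sign-acyclic.
A reduced quartic has at most six singular points, and it has six only if it consists of four lines in general position.
This settles $t=7$.

For $t=6$, the pairs $(W,f)$ with $f$ a product of four general linear forms make up the space $\St/\Gamma$.
Here $\St$ is the space of injective linear maps $\C^3\to V$, and $\Gamma\subset\GL_3(\C)$ is the finite stabiliser of $xyz(x+y+z)$.
A transposition of two lines exchanges two pairs of double points, so $\Gamma$ permutes the six points evenly.
It acts trivially on $H^*_c(\St)$, because $\GL_3(\C)$ is connected.
Hence
\[
A^m(R^\circ_{3,6})\cong H_c^{m-6}(\St)(-3).
\]
The space $\St$ is smooth of dimension $3N$, and $H^*(\St)=\Lambda(\eta_{N-2},\eta_{N-1},\eta_N)$.
The top class has $m=6N+6$, which corresponds to degree $12N-6-m=6n-6$ and weight $6n$.
This is the required formula.

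\subsection{Configurations spanning at least a three-dimensional space}

Let $s\ge4$ and $t-s\le3$.
By Lemma \ref{lem:series}, we may assume that every hyperplane of $W$ misses at least three points.
Then a proper vector subspace of $W$ of dimension $r$, spanned by points of $Z$, contains at most $r+t-s-2\le r+1$ of them.
In particular, a line contains at most three points and a plane at most four.
By Lemma \ref{lem:basic}(2), there are two cases.

\medskip
\textbf{Case 1: three points lie on a line $L$, and $t=s+3$.}
Let $Q$ be the set of the other $s$ points.
A hyperplane through $L$ contains at most $s-3$ of them.
Let $q,x,y\in Q$ be non-collinear, and let $\ell$ be a linear form, non-zero on $W$, that vanishes on $L$ and on the rest of $Q$.
Then $\ell(q)\ne0$.
Testing against $\ell^2mm'$, where $m,m'$ are linear forms vanishing at $x$ and $y$, we obtain
\begin{equation}\label{eq:v}
v_q\in\langle q,x,y\rangle,\qquad\text{and } v_q\text{ is not a non-zero multiple of }q.
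\end{equation}
If $Q$ is not coplanar, we can vary $x,y$ to get $v_q=0$ for all $q\in Q$, and the support does not span $W$.
So $s=4$, and $Q$ spans a plane $H$, which meets $L$ in a point $r\notin Z$.

Suppose that no three points of $Q$ are collinear.
By \eqref{eq:v}, the sum $\rho=\sum_{q\in Q}q^3v_q$ is a functional on the quartics of $H$.
Every cubic on $H$ extends to a cubic vanishing on $Z\cap L$.
Multiplying by linear forms vanishing on $L$, we see that every quartic on $H$ through $r$ extends to a quartic singular on $Z\cap L$.
Hence $\rho$ is a multiple of $r^4$.
The square of a conic through $Q$ that misses $r$ shows that $\rho=0$.
By Lemma \ref{lem:basic}(2) all the $v_q$ vanish, and again the support does not span $W$.

Thus $Q$ consists of three points on a line $L'$, skew to $L$, and one more point $q$.
Let $T$ be the line through $q$ that meets $L$ and $L'$.
Applying \eqref{eq:v} to both $L$ and $L'$, we see that $v_q$ lies in the span of $T$.
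Let $\ell_1,\ell_2,\ell_3$ define the planes joining $L$ to the three points on $L'$, and let $m$ vanish on $L'$ but not at $q$.
The quartics $\ell_1^2m^2$ and $\ell_1\ell_2\ell_3m$ are singular on $Z\setminus q$.
On $T$ they are non-zero multiples of $x^2y^2$ and $x^3y$, in coordinates with $q=(1,1)$.
So $v_q=0$.

It follows that $\Rel(Z)=\Rel(Z\cap L)\oplus\Rel(Z\cap L')$, with both summands of dimension one.
Forget the three points on $L$ and their terms.
The fibres are $\C^\times$-bundles over $\Conf_3(L\setminus T)$, so the piece is sign-acyclic.

\medskip
\textbf{Case 2: no three points are collinear, and $(s,t)=(4,7)$.}
We work in $\PP(W)=\PP^3$.
By Lemma \ref{lem:basic}(2), the support is all of $Z$.
By Theorem \ref{thm:NT}, $Z$ imposes independent conditions on quadrics.
So the quadrics through $Z$ form a net, and for each $p\in Z$ there is a quadric $f_p$ through $Z\setminus p$ that misses $p$.
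Testing against $f_p^2$ and $f_pf$, with $f$ in the net, we find that $v_p$ defines a non-zero tangent vector to the base scheme $B$ of the net.
Since $14>8$, the scheme $B$ is not finite.

The scheme $B$ contains no plane, since six points of $Z$ would then be coplanar.
It contains no reduced conic either.
Otherwise two independent members of the net would contain the plane of the conic, and the points of $Z$ off this plane, at least three in number, would be collinear.
An irreducible curve in $B$ is therefore a line or a twisted cubic, and the lines in $B$ are disjoint.

If $B$ contains two lines, then it has no other point, because the transversal through such a point would lie in $B$.
This is impossible, as $Z$ has at most four points on two lines.
If the only curve in $B$ is a line, then at least five points of $Z$ are isolated in $B$.
But on the blow-up of the line, the quadrics through it form a base-point-free system of degree $4$, so there are at most four such points.

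Hence $B$ is a twisted cubic, and each $v_p$ is tangent to it.
The relations are then those among the $14$ conditions imposed by seven double points on $H^0(\PP^1,\mathcal O(12))$, and they form a line.
Over each twisted cubic we obtain a $\C^\times$-bundle over $\Conf_7(\PP^1)$, which is sign-acyclic.
This completes the proof of Proposition \ref{prop:small}. \qed

\section{The class in degree $6n-6$}\label{sec:class}

Put
\begin{equation}\label{eq:K}
K_k=\Lambda^k(\eta_1,\dots,\eta_N)\ \oplus\ \alpha\otimes\Lambda(\eta_{N-2},\eta_{N-1},\eta_N)\otimes\Lambda^{k-6}(\eta_1,\dots,\eta_{N-3}),
\end{equation}
where the second summand is zero for $k<6$.
By Lemma \ref{lem:strata} and Proposition \ref{prop:small},
\begin{equation}\label{eq:bound}
E_k^*\preceq K_k\qquad\text{for }k\le7.
\end{equation}

\begin{theorem}\label{thm:class}
Let $n\ge2$ and $i>0$. Then $W_{i+6}H^i(\MM_n)$ is $\Q(-3n)$ if $i=6n-6$, and zero otherwise.
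\end{theorem}

\begin{proof}
Fix a weight $w$.
Let $e_j$, $b_j$ and $g_j$ be the dimensions of the parts of weight $w$ and degree $w-j$ in the first page of Proposition \ref{prop:ss}, in $H^*(\UU_n)$ and in $H^*(G)$ respectively.
By \eqref{eq:PS}, we have $g_j\le b_j\le e_j$.
Only the terms $E_k$ with $k\le j$ contribute to $e_j$, and every differential lowers $j$ by one.

The class $\alpha$ has $w=6n$ and $j=6$.
Every other monomial in the second summand of \eqref{eq:K} has $w>6n$ and $j>6$.
So \eqref{eq:bound} gives $b_j=e_j=g_j$ for $j\le6$, except when $(w,j)=(6n,6)$.

Now let $w=6n$.
Then \eqref{eq:bound} also gives $b_7=e_7=g_7$.
Since $b_5=e_5$ and $b_7=e_7$, no differential enters or leaves the part with $j=6$.
Hence $b_6=e_6$.

To find $e_6$, consider the closed subset $\{\sigma=0\}=\Conf_6(P)$ of $Y_6$.
Its alternating cohomology is even.
The alternating cohomology of its complement is $A^*(R^\circ_{3,6})$, whose top degree is $m=6N+6$.
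So the sequence
\[
0\to A^m(R^\circ_{3,6})\to A^m(Y_6)\to A^m(\Conf_6(P))\to0
\]
is exact, and $e_6=g_6+1$.

Thus, in the range $j\le6$, the space $H^*(\UU_n)$ exceeds $H^*(G)$ by exactly one copy of $\Q(-3n)$, in degree $6n-6$.
The theorem now follows from \eqref{eq:PS}.
\end{proof}

\section{The cohomology of $\MM_n$ for large $n$}\label{sec:large}

In this section $n$ is sufficiently large, and $O(1)$ denotes a quantity bounded independently of $n$ and $k$.

\subsection{Relations with large support}

The \emph{core} of a configuration is the union of the supports of its relations.
It is the support of a general relation, and it contains every collinear triple.
Put $t_0=1160$.

\begin{lemma}\label{lem:large}
For $k\le20n$, the configurations whose core has more than $t_0$ points have codimension at least $20n$ in $\Conf_k(P)$.
\end{lemma}

\begin{proof}
Suppose not.
Then, for some $t_0<t\le20n$, there is an irreducible variety $R$ of tuples of non-zero vectors $(p_i,v_i)_{i=1}^t$ with $\sum p_i^3v_i=0$, whose image under the projection to $(p_i)\in V^t$ has codimension $\gamma<20n$.
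Fix a general point of $R$.
The tangent space $T$ to the image is the kernel of a linear map $V^t\to\C^\gamma$.
Let $U_i\subset\C^\gamma$ be the image of the $i$-th summand.

First we choose three disjoint sets of indices.
Start with the empty set, and add indices as long as each one increases the dimension of the sum of the $U_i$ by more than $N/4$.
This gives a set $I_1$ with at most $80$ elements.
For $i\notin I_1$, the $i$-th components of the vectors of $T$ supported on $I_1\cup\{i\}$ fill a subspace of $V$ of dimension at least $3N/4$.
Repeating the construction among the remaining indices gives a set $I_2$ with the same property for $i\notin I_1\cup I_2$.

Let $V_0$ be the span of the $p_j$ with $j\in I_1\cup I_2$, and take $1000$ further indices.
The vectors $p_j$ chosen so far satisfy at most $20$ independent linear relations, since $21$ relations would impose at least $21(N-t_0)>20n$ conditions.
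So at least $980$ of the new vectors are independent modulo $V_0$.
Among their indices we can find a set $I$ of $490$ elements such that either
\begin{itemize}
\item[(a)] $v_i\notin\C p_i$ for all $i\in I$, or
\item[(b)] $v_i\in\C p_i$ identically on $R$ for all $i\in I$.
\end{itemize}

Put $J=I\cup I_1\cup I_2$, and let $V_1$ be the span of the $p_j$ and $v_j$ with $j\in J$.
Let $R'\subset R$ be obtained by fixing all $p_j$ with $j\notin J$.
By generic smoothness, $R'$ is smooth at our point, and every vector of $T$ supported on $J$ lifts to a tangent vector of $R'$.
On $R'$, the function $\Phi=\sum_{j\in J}p_j^3v_j$ takes values in the fixed space
\[
\Omega=\sum_{j\notin J}p_j^3V,\qquad\dim\Omega\le20N^2 .
\]
So do its derivatives.

Let $\xi,\zeta\in T$ be supported on $J$, and let $\xi'_j,\zeta'_j$ be the variations of $v_j$ in their lifts.
The mixed second derivative of $\Phi$ along a two-parameter family with these tangent vectors lies in $\Sym^2V_1\cdot\Sym^2V$.
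Its class modulo $\Sym^3V_1\cdot V$ is
\begin{equation}\label{eq:second}
\sum_{j\in J}\Bigl(6p_jv_j\otimes\xi_j\zeta_j+3p_j^2\otimes(\xi_j\zeta_j'+\zeta_j\xi_j')\Bigr)\in\Sym^2V_1\otimes\Sym^2(V/V_1).
\end{equation}
Let $S$ be the quotient of $\Sym^2V_1$ by $\Sym^2V_0$ and, in case (a), also by the $p_i^2$ with $i\in I$.
Let $\theta_i\in S$ be the image of $p_iv_i$.
For $i\in I$, take $\xi$ supported on $I_1\cup\{i\}$ and $\zeta$ supported on $I_2\cup\{i\}$.
Then the image of \eqref{eq:second} in $S\otimes\Sym^2(V/V_1)$ is $6\theta_i\otimes\xi_i\zeta_i$ in case (a), and $12\theta_i\otimes\xi_i\zeta_i$ in case (b).

The $\theta_i$ span a space of dimension at least $245$.
In case (b) they are independent.
In case (a), extend a basis of $V_0$ and the $p_i$, $i\in I$, to a basis of $V_1$.
Every $\theta_i$ is non-zero, and each monomial occurs in at most two of them, which gives the bound.

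Finally, $\xi_i$ and $\zeta_i$ range independently over subspaces of $V/V_1$ of dimension at least $N/2$.
Their products span a space of dimension at least $N^2/8$.
Hence $\dim\Omega\ge245N^2/8$, a contradiction.
\end{proof}

The condition that $t$ given points span a space of dimension $s$ has codimension $(t-s)(N-s)$.
So if a subconfiguration $Z'$ has bounded size, then, by Lemma \ref{lem:basic}(5),
\begin{equation}\label{eq:count}
\delta(Z')=(|Z'|-h(Z'))N+O(1),
\end{equation}
and prescribing $s(Z')$ and $h(Z')$ has codimension at least $\delta(Z')+\lambda(Z')N-O(1)$.

\begin{definition}
A configuration is \emph{simple} if its core has at most $t_0$ points and has $\lambda\le3$.
Let $B_k\subset\Conf_k(P)$ be the open set where $\delta(Z)\le3N/2$, and let $X_k^B\subset X_k$ and $Y_k^B\subset Y_k$ be the parts over $B_k$.
\end{definition}

A configuration with six collinear points is not in $B_k$.
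By \eqref{eq:count} and Lemma \ref{lem:basic}(4), a simple configuration without six collinear points is in $B_k$.

\begin{lemma}\label{lem:dim}
Let $k\le20n$, and consider only configurations with $\delta(Z)\le3N$.
The corresponding part of $X_k$ has dimension at most $D-k+O(1)$.
The parts of $X_k$ and $Y_k$ where moreover $Z$ is not simple have dimensions at most $D-k-4n+O(1)$ and $nk-4n+O(1)$ respectively.
\end{lemma}

\begin{proof}
Over a subset of $\Conf_k(P)$ of codimension $\gamma$ on which $\delta$ is constant, the dimensions are $D-k+\delta-\gamma$ and $nk+\delta-\gamma$.
If the core has more than $t_0$ points, use Lemma \ref{lem:large}.
Otherwise apply the count following \eqref{eq:count} to the core.
\end{proof}

\subsection{The first page over $B_k$}

\begin{proposition}\label{prop:page}
For $k\le9n$ and $i\le8n-O(1)$, we have $\dim A^{2D-k-i}(X^B_k)\le\dim K_k^i$.
\end{proposition}

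\begin{proof}
By Lemma \ref{lem:dual}, we have to bound $E^i(Y_k^B)$.
Call a subset of $Y_k$ \emph{negligible} if its dimension is at most $nk-4n+O(1)$.
Two invariant locally closed sets with negligible symmetric difference have the same groups $E^i$ in our range, as one sees by removing the closure of the difference from both.

The strata of $Y_k^B$ with $s>t_0$ are negligible by Lemma \ref{lem:dim}.
For $s\le t_0$, we compare two subsets of $R_{s,t}[k]$:
\[
S=\{Z\in B_k\},\qquad S'=\{\lambda(Z_W)\le3,\text{ and no six points of }Z_W\text{ are collinear}\}.
\]
By Lemma \ref{lem:strata} and Proposition \ref{prop:small}, the sum of the groups $E^*(S')$ over all $s,t$ is bounded by $K_k$.
It remains to show that $S\setminus S'$ and $S'\setminus S$ are negligible.

On $S\setminus S'$ we may assume that $Z$ is simple, by Lemma \ref{lem:dim}.
Then $\delta_W(Z_W)=O(1)$ and $\lambda(Z_W)\ge4$.
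Since $\sigma\in\Rel(Z_W)$, the dimension is at most
\[
nk-(t-s)(N-s)+(t-h(Z_W))(N-s)+O(1)\le nk-4n+O(1).
\]

On $S'\setminus S$, Lemma \ref{lem:basic} gives $\delta(Z_W)\le N+O(1)$, and $\delta(Z_W)=O(1)$ if no five points of $Z_W$ are collinear.
By Lemma \ref{lem:large}, we may assume that the core $Z'$ of $Z$ has at most $t_0$ points.
Since $Z\notin B_k$, we have $|Z'|-h(Z')\ge2$.
So $Z$ varies in codimension at least $(\lambda(Z')+2)N-O(1)$, which is enough if $\lambda(Z')\ge3$.

Otherwise $Z'$ has six points on a line $L$, and the codimension is at least $4N-O(1)$.
The line $L$ is not contained in $\PP(W)$, and no other line contains four points of $Z$.
Hence $\delta(Z_W)=O(1)$, and this part is negligible too.
\end{proof}

\subsection{Quartics with large singular loci}

Call $F\in\Pi$ \emph{standard} if $\Sing F$ is finite or is the union of a line and a finite set, and every configuration $Z\subset\Sing F$ without six collinear points has $\delta(Z)\le3N/2$.

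\begin{lemma}\label{lem:standard}
For $k\le9n$, the pairs $(Z,F)\in X_k^B$ with $F$ not standard form a set of dimension at most $D-k-4n+O(1)$.
\end{lemma}

\begin{proof}
Enlarge $Z$ by adding points of $\Sing F$ one at a time, never creating six collinear points.
Stop when the configuration is not simple, or has $k+4n$ points, or cannot be enlarged.
Call the result $Z^+$.
One point increases $\delta$ by at most $N$, so $\delta(Z^+)\le3N$.
In the first two cases the bound follows from Lemma \ref{lem:dim}, applied to $(Z^+,F)$.

In the remaining case $Z^+$ is simple and has no six collinear points, so $\delta(Z^+)\le3N/2$.
Every other singular point of $F$ lies on a line with five points of $Z^+$.
There is at most one such line $L$, and $F$ is singular along it.
So $\Sing F$ is $Z^+$ or $Z^+\cup L$.
Moving the five points along $L$ does not change $\delta(Z^+)$.
Hence $F$ is standard.
\end{proof}

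Let $\Delta_k\subset\Pi$ be the set of $F$ such that $\Sing F$ has at least $k-2$ connected components.

\begin{lemma}\label{lem:components}
Let $k\le9n$.
Outside a set of codimension at least $9n$ in $\Pi$, every $F\in\Delta_k$ is singular on a configuration $Z$ with $\delta(Z)=0$ and $k-O(1)\le|Z|\le k$.
\end{lemma}

\begin{proof}
By a \emph{circuit} we mean a minimal configuration with $\delta>0$ that has at most $20n$ points.
A circuit is its own core and has $\delta\le N$.
By Lemma \ref{lem:large}, we may assume that every circuit in $\Sing F$ has at most $t_0$ points.

We claim that if a circuit $Z_1$ is not contained in the span $W$ of a configuration $Z_0$, then $\lambda(Z_0\cup Z_1)>\lambda(Z_0)$.
By Lemma \ref{lem:basic}(1), the points of $Z_1$ outside $W$ are dependent modulo $W$.
Choose among them a basis $b_1,\dots,b_r$ modulo $W$ and one more point $x$.
The product of a linear form vanishing on $W$ and a quadric through the $b_i$ can be chosen non-zero at $x$.
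So $b_1^3,\dots,b_r^3,x^3$ are independent modulo $\Sym^3W$.
Thus $h$ increases by at least $r+1$ and $s$ by $r$, which proves the claim.

Choose circuits in $\Sing F$ successively, each not contained in the span of the previous ones.
If we can choose ten, their union has bounded size and $\lambda\ge10$.
By the count following \eqref{eq:count}, such $F$ have codimension at least $10N-O(1)$.

Otherwise all circuits in $\Sing F$ lie in a subspace $\PP(W)$ with $\dim W\le9t_0$.
The set $\Sing F\cap\PP(W)$ is cut out by cubics, so it has $O(1)$ components by B\'ezout's inequality.
Take one point from each of $k-O(1)$ connected components of $\Sing F$ that miss $\PP(W)$.
The resulting configuration contains no circuit.
\end{proof}

\subsection{The truncated resolution}

\begin{theorem}\label{thm:range}
There is a constant $C$ such that, for large $n$ and $0<i\le8n-C$, the group $H^i(\MM_n)$ is $\Q(-3n)$ if $i=6n-6$, and zero otherwise.
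\end{theorem}

\begin{proof}
Let $\mathcal A$ be the direct image on $\Pi$ of a flabby resolution of the constant sheaf on $X_1$, and let $\CC^k$ be its $k$-th graded exterior power.
By proper base change and the K\"unneth formula, $\CC^k$ represents the alternating part of the direct image from $\widetilde X_k$.
Its stalk at $F$ has cohomology $\Lambda^kH^*(\Sing F)$.

Multiplication by the unit $\Q\to\mathcal A$ gives maps $\CC^k\to\CC^{k+1}$.
If $\Sing F\ne\emptyset$, the resulting complex $\Lambda^\bullet H^*(\Sing F)$ is exact in each cohomological degree separately.
So we may apply the canonical truncation $\tau=\tau_{\le2}$ to every term, and the total complex of
\[
\tau\CC^0\to\tau\CC^1\to\tau\CC^2\to\cdots
\]
resolves the extension by zero of the constant sheaf on $\UU_n$.
The stalks of $\tau\CC^k$ are acyclic outside $\Delta_k$.

First we discard the subcomplex of terms with $k>8n$.
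Its cohomology sheaves lie in degrees at most $8n+3$ and vanish outside $\Delta_{8n+1}$.
By Lemmas \ref{lem:components} and \ref{lem:dim}, this set has codimension at least $8n-O(1)$.
So the subcomplex has no compactly supported cohomology above degree $2D-8n+O(1)$.
Therefore, for $i\le8n-O(1)$,
\begin{equation}\label{eq:sum}
\dim H^i(\UU_n)\le\sum_{k\le8n}\dim H_c^{2D-k-i}(\Pi;\tau\CC^k).
\end{equation}

Next, let $k\le8n$, and let $\CC^k_B$ be the alternating part of the direct image with compact supports from the open subset $X_k^B\subset\widetilde X_k$.
Consider the maps
\begin{equation}\label{eq:zigzag}
\CC^k_B\longleftarrow\tau\CC^k_B\longrightarrow\tau\CC^k .
\end{equation}
Both are quasi-isomorphisms at every standard $F$.
Indeed, $\Lambda^kH^*(\Sing F)$ then lies in degrees at most two.
The configurations in $\Sing F$ that are not in $B_k$ are those with at least six points on the singular line, and they form a sign-acyclic space.

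The $q$-th cohomology sheaf of $\tau_{>2}\CC_B^k$ is non-zero only at non-standard $F$ over which the fibre of $X^B_k$ has dimension at least $q/2$.
By Lemma \ref{lem:standard}, the cone of the first map has no compactly supported cohomology above degree $2(D-k-4n)+O(1)$.

The cone of the second map lies in degrees at most two.
It is supported on non-standard $F$ that lie in $\Delta_k$ or in the image of $X_k^B$.
By Lemmas \ref{lem:standard} and \ref{lem:components}, these form a set of dimension at most $\max(D-k-4n,\,D-9n)+O(1)$.

So both maps in \eqref{eq:zigzag} induce isomorphisms on $H_c^{2D-k-i}$ for $i\le8n-O(1)$.
By \eqref{eq:sum} and Proposition \ref{prop:page}, the Betti numbers of $\UU_n$ in this range are at most those of
\[
\bigoplus_kK_k=H^*(G)\otimes(\Q\oplus\alpha).
\]
By Theorem \ref{thm:class}, $H^*(\MM_n)$ contains $\Q\oplus\alpha$.
By \eqref{eq:PS}, it contains nothing else in this range.
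\end{proof}

\appendix

\section{Alternating cohomology}\label{app:alt}

The functor $A^*$ inherits the long exact sequence of a closed invariant subset.
It vanishes on any space in which every point is fixed by a transposition.
So for every variety $S$,
\[
A^*(\Conf_k(S))=A^*(S^k)=\Lambda^kH_c^*(S),
\]
where the exterior power is graded.
In particular, $\Conf_k(\mathbb A^1)$ is sign-acyclic for $k\ge2$, and $\Conf_k(\PP^r)$ for $k\ge r+2$.
These are the vanishing lemmas of \cite{Vas}.

An equivariant affine bundle over a sign-acyclic space is sign-acyclic, and so is the complement of the zero section in an equivariant vector bundle.
Suppose that a map $X\to B$ is invariant under a subgroup $H\subset S_k$, and that its fibres are sign-acyclic for $H$.
Then $X$ is sign-acyclic, by the Leray spectral sequence.
Finally, if $S_k$ permutes the strata of a finite stratification of $X$, and each stratum is sign-acyclic for its stabiliser, then $X$ is sign-acyclic.

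\section{The kernels of a map and of its transpose}

The following lemma is a form of dimensional reduction \cite[Appendix A]{Dav}.

\begin{lemma}\label{lem:dual}
Let $\varphi\colon\mathcal E\to\mathcal F$ be a map of vector bundles of ranks $a$ and $b$ on a smooth variety, not necessarily of constant rank.
There is an isomorphism of mixed Hodge structures
\[
H_c^{m+2a}(\ker\varphi)(a)\cong H_c^{m+2b}(\ker\varphi^\vee)(b),
\]
which commutes with the automorphisms of these data.
\end{lemma}

\begin{proof}
Let $T$ be the total space of $\mathcal E\oplus\mathcal F^\vee$, and let $Q\subset T$ be defined by $\langle\varphi x,y\rangle=1$.
The projections $T\to\mathcal E$ and $Q\to\mathcal E\setminus\ker\varphi$ are affine bundles.
So are $T\to\mathcal F^\vee$ and $Q\to\mathcal F^\vee\setminus\ker\varphi^\vee$.
Hence
\[
H^*(\mathcal E,\mathcal E\setminus\ker\varphi)\cong H^*(T,Q)\cong H^*(\mathcal F^\vee,\mathcal F^\vee\setminus\ker\varphi^\vee).
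\]
Now apply Poincar\'e duality on the smooth varieties $\mathcal E$ and $\mathcal F^\vee$.
\end{proof}

\end{document}
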